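\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\kbar}{{\overline k}}
\newcommand{\Xbar}{{\overline X}}
\newcommand{\Mbar}{{\overline M}}
\newcommand{\HH}{{\mathrm H}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
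\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}

\title{Arithmetic of zero-cycles on moduli spaces of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a K3 surface over a number field $k$ and let $M$ be a fine moduli space of stable sheaves on $X$. We prove that the conjecture of Colliot-Th\'el\`ene, Sansuc, Kato and Saito on 0-cycles holds for $M$ if it holds for $X$ over all finite extensions of $k$. In particular, Skorobogatov's conjecture on rational points of K3 surfaces implies it for these hyperk\"ahler varieties, in every dimension. The theorem also applies to geometrically rational surfaces, and is unconditional for conic bundles. Over any field of characteristic $0$, we show that the index of $M$ divides that of $X$.
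\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a smooth, projective, geometrically integral variety over a number field $k$. Elements of the Brauer group $\Br V$ can be evaluated on 0-cycles, and global reciprocity then restricts the families of local 0-cycles that can come from $k$. Colliot-Th\'el\`ene and Sansuc \cite{CTS81}, Kato and Saito \cite{KS86}, and Colliot-Th\'el\`ene \cite{CT95} conjectured that there is no other restriction. In the formulation of \cite{Wit12}, this is \emph{Conjecture} (E), which we recall in Section~\ref{sec:main}. It implies that the Brauer--Manin obstruction controls both the existence of 0-cycles of a given degree and their approximation at finitely many places.

Little is known about (E) once $V$ carries holomorphic 2-forms. One line of attack, due to Liang \cite{Lia13}, is to deduce it from statements about rational points over the finite extensions of $k$. Liang did this for rationally connected varieties. Weak approximation for 0-cycles was treated in the same way by Balestrieri and Newton \cite{BN18} for Kummer varieties and by Ieronymou \cite{Ier21} for K3 surfaces. The higher-dimensional analogues of K3 surfaces are the hyperk\"ahler varieties, and their main source is the moduli theory of sheaves. We prove that (E) passes from a surface to its fine moduli spaces of sheaves (see Definition~\ref{def:moduli}).

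\begin{theorem}\label{thm:main}
Let $X$ be a K3 surface or a geometrically rational surface over a number field $k$, and let $M$ be a fine moduli space of sheaves on $X$. If Conjecture \textup{(E)} holds for $X_L$ for every finite extension $L/k$, then it holds for $M$.
\end{theorem}

Skorobogatov \cite{Sko09} conjectured that the rational points of a K3 surface over a number field are dense in its Brauer--Manin set. Combining Theorem~\ref{thm:main} with Ieronymou's result gives the following.

\begin{cor}\label{cor:K3}
Skorobogatov's conjecture implies Conjecture \textup{(E)} for every fine moduli space of sheaves on a K3 surface over a number field.
\end{cor}

For conic bundles, the hypothesis of Theorem~\ref{thm:main} is known, by work going back to Salberger \cite{Sal88}.

\begin{cor}\label{cor:conic}
Let $X\to\PP^1_k$ be a conic bundle surface over a number field $k$. Then Conjecture \textup{(E)} holds for every fine moduli space of sheaves on $X$.
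\end{cor}

\begin{remark}
Theorem~\ref{thm:main} reduces (E) for $M$ to the case of the surface. It does not prove (E) for K3 surfaces, which remains open, so Corollary~\ref{cor:K3} is conditional. We also make essential use of a universal sheaf, and we do not treat moduli spaces that have none.
\end{remark}

The closest earlier result is Balestrieri's theorem \cite[Thm 1.2]{Bal26}, which builds on work of Liang, Liu and Zhang \cite{LLZ26}. It transfers (E) from a variety with finite Brauer group modulo constants, over all finite extensions, to its symmetric powers. For a K3 surface, this covers the moduli spaces birational to a Hilbert scheme of points. A fine moduli space need not be birational to the Hilbert scheme of any K3 surface, even over $\kbar$ (Example~\ref{ex}). In that case there is no evident way to build a point of $M$ out of points of $X$.

Our main observation is that one does not need to build a sheaf at all. Markman \cite{Mar02} expressed the diagonal of $M$ as a Chern class of a relative Ext complex, extending a formula of Ellingsrud and Str\o mme \cite{ES93} and Beauville \cite{Bea95}. Marian and Zhao \cite{MZ20} used this to show that, over $\C$, the class of a point of $M$ in $\CH_0(M)$ is determined by the second Chern class of the corresponding sheaf. The formula still makes sense when the sheaf is replaced by an arbitrary class in $K$-theory. It therefore defines a map
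\[
\Psi:\CH_0(X)\longrightarrow \CH_0(M),
\]
provided that the determinant is defined over the ground field. This map is not additive, but it is integral, commutes with field extensions and preserves congruences. These properties allow us to turn a global 0-cycle on $X$ into a global 0-cycle of degree $1$ on $M$ with prescribed local behaviour. The idea of transporting approximations along a non-additive map that preserves congruences appears in \cite{Bal26}, where the map is the Weil transfer.

The map $\Psi$ also bounds the index of $M$, that is, the greatest common divisor of the degrees of its closed points. The next result is unconditional. For two-dimensional moduli spaces on K3 surfaces, the first assertion is due to Hassett and Tschinkel \cite{HT17}.

\begin{theorem}\label{thm:index}
Let $k$ be a field of characteristic $0$. Let $M$ be a fine moduli space of sheaves on a K3 or geometrically rational surface $X$ over $k$, parametrising sheaves with determinant $c$ and second Chern class of degree $e$.
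\begin{enumerate}
\item The index of $M$ divides the index of $X$. If $X$ is a K3 surface, it therefore divides $24$, whatever the dimension of $M$.
\item The variety $M$ has a 0-cycle of degree $1$ if and only if $c\in\Pic X$ and $X$ has a 0-cycle of degree $e$.
\end{enumerate}
\end{theorem}

\subsection{Structure of the paper}
Section~\ref{sec:moduli} introduces the moduli spaces. In Section~\ref{sec:psi}, we construct $\Psi$ and establish its properties. Section~\ref{sec:brauer} contains the facts about Brauer groups that we need. We prove Theorem~\ref{thm:main} and its two corollaries in Section~\ref{sec:main}, and Theorem~\ref{thm:index} in Section~\ref{sec:index}.

\subsection{Notation and terminology}
All fields have characteristic $0$. For a field $k$, we fix an algebraic closure $\kbar$ and put $\Gamma_k=\Gal(\kbar/k)$. Let $V$ be a smooth, projective, geometrically integral $k$-variety. We write $V_F$ for its base change to an extension $F/k$, we put $\overline V=V_{\kbar}$, and we denote its index by $\ind V$. The image of $\Br k$ in $\Br V$ is $\Br_0V$. If $F/k$ is finite, $N_{F/k}:\CH_0(V_F)\to\CH_0(V)$ is the push-forward. For $a,b\in\CH_0(V)$, the notation $a\equiv b \bmod n$ means that $a-b\in n\CH_0(V)$.

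For $\alpha\in\Br V$ and a 0-cycle $z=\sum n_ix_i$ on $V_F$, we put $\alpha(z)=\sum n_i\Cor_{F(x_i)/F}\alpha(x_i)\in\Br F$. This depends only on the class of $z$ in $\CH_0(V_F)$. If $k$ is a number field, an \emph{adelic 0-cycle of degree $\delta$} is a family $(z_v)\in\prod_v\CH_0(V_{k_v})$, indexed by all places, with $\deg z_v=\delta$ for every $v$. It is \emph{orthogonal} to $\alpha\in\Br V$ if the finite sum $\sum_v\inv_v\alpha(z_v)$ vanishes. By reciprocity, it is always orthogonal to $\Br_0V$. If $A$ is a torsion abelian group and $\cP$ is a set of primes, $A\{\cP\}$ is the sum of the $p$-primary components of $A$ for $p\in\cP$. We refer to \cite{CTSk21} for background on Brauer groups.

\section{Moduli spaces of sheaves}\label{sec:moduli}

Let $X$ be a smooth, projective, geometrically integral surface over a field $k$, with an ample class $H\in\Pic X$. Stability always means Gieseker stability with respect to $H$, over an algebraically closed field. Our general reference is \cite{HL10}.

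\begin{defn}\label{def:moduli}
A \emph{fine moduli space of sheaves on $X$} is a $k$-variety $M$ of dimension $d>0$, of one of the following two types, for which a universal sheaf $\cE$ exists on $X\times_k M$.
\begin{enumerate}
\item[(K)] The surface $X$ is a K3 surface, and $M=M_H(v)$ is the moduli space of semistable sheaves with a primitive, Galois-invariant Mukai vector $v=(r,c,s)$. Here $r>0$, or $r=0$ and $c$ is ample, and $H$ is $v$-generic, so that all these sheaves are stable.
\item[(R)] The surface $X$ is geometrically rational and $H\cdot K_X<0$. The variety $M$ is a geometrically connected component of a moduli space of semistable sheaves of rank $r>0$, and all the sheaves that it parametrises are stable.
\end{enumerate}
\end{defn}

In both cases $M$ is smooth, projective and geometrically integral. In case (K), $d$ is even and $\Mbar$ is an irreducible symplectic variety \cite{Muk87}, \cite[Thm 8.1]{Yos01}. A universal sheaf exists as soon as there is a class $w\in K_0(X)$ with $\chi(w\cdot[E])=1$ for the sheaves $E$ in question, by the descent argument of \cite[\S4.6]{HL10}.

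For a field $F/k$ and a point $m\in M(F)$, let $E_m$ be the restriction of $\cE$ to $X_F\times\{m\}$. We use the following standard facts, in which $m$ and $m'$ are points over the same field.
\begin{enumerate}
\item[(M1)] $\Hom(E_m,E_m)$ has dimension $1$, and $\Hom(E_m,E_{m'})=0$ if $m\neq m'$.
\item[(M2)] The Kodaira--Spencer map $\kappa:T_mM\to\Ext^1(E_m,E_m)$ is an isomorphism.
\item[(M3)] In case (K), $\Ext^i(E_m,E_{m'})$ is dual to $\Ext^{2-i}(E_{m'},E_m)$ under the Yoneda product. In case (R), $\Ext^2(E_m,E_{m'})=\Hom(E_{m'},E_m\otimes K_X)^\vee=0$, because $H\cdot K_X<0$.
\end{enumerate}

Since $\HH^1(X,\cO_X)=0$, the Picard scheme of $X$ is \'etale over $k$. As $M$ is geometrically connected, the determinant of $E_m$ is a constant class $c\in(\Pic\Xbar)^{\Gamma_k}$. The rank $r$ and the integer $e=\deg c_2(E_m)$ are constant as well. Let $\partial(c)\in\Br k$ be the obstruction to representing $c$ by a line bundle on $X$. We say that \emph{$c$ is rational over $F$} if $\partial(c)_F=0$. In that case, $c$ is the class of a line bundle on $X_F$, which is unique up to isomorphism. The class $c$ is rational over $F$ whenever $M(F)\ne\emptyset$ or $X(F)\neq\emptyset$.

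\begin{example}\label{ex}
Let $X$ be a double cover of $\PP^2_k$ branched along a smooth sextic, with $\Pic\Xbar=\Z H$ and $H^2=2$. Take $v=(3,H,-3)$. Then $M=M_H(v)$ has dimension $22$ and $e=7$. Riemann--Roch gives $\chi(E_m(-H))=1$, so $M$ is fine.

By \cite[Prop.~5]{Add16}, $\Mbar$ is birational to the Hilbert scheme of a K3 surface only if $\langle v,w\rangle=\pm1$ for some isotropic algebraic Mukai vector $w$. Such a vector is primitive, so $w=\pm(x^2,xyH,y^2)$ with $x,y\in\Z$. Then $3\langle v,w\rangle=\pm\big((3x+y)^2-10y^2\big)$. As $\pm3$ are not squares modulo $5$, no such $w$ exists.
\end{example}

\section{Recovering a point of the moduli space from a 0-cycle on the surface}\label{sec:psi}

In this section, $k$ is any field of characteristic $0$ and $X$, $M$, $\cE$ are as in Definition~\ref{def:moduli}. Let $p_X$ and $p_M$ be the projections from $X\times M$. For a field $F/k$ and a class $u\in K_0(X_F)$, put
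\[
W(u)=p_{M*}\big(p_X^*u^\vee\cdot[\cE_F]\big)\in K_0(M_F),
\qquad
\Phi(u)=c_d\big(-W(u)\big)\in\CH_0(M_F).
\]
The map $W$ is additive. By flat base change, both $W$ and $\Phi$ commute with field extensions.

The following proposition is the formula of \cite{ES93}, \cite{Bea95} and \cite{Mar02} for the diagonal, restricted to one point as in \cite{MZ20}. We need it with integral coefficients and over a field that is not algebraically closed, so we give the proof. It follows Markman's argument.

\begin{prop}\label{prop:point}
For every field $F/k$ and every $m\in M(F)$, we have $\Phi([E_m])=[m]$ in $\CH_0(M_F)$.
\end{prop}

\begin{proof}
We may assume that $F=k$. Write $E=E_m$. We treat case (K) first.

\smallskip
\noindent\emph{Step 1: a local description.}
The class $W([E])$ is represented by the perfect complex $Rp_{M*}R\mathcal{H}om(p_X^*E,\cE)$, whose derived fibre at a point $m'$ computes $\Ext^*(E,E_{m'})$. These groups vanish outside degrees $0$, $1$ and $2$. As $M$ is projective, the complex is therefore quasi-isomorphic to a complex of vector bundles
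\[
V^0\xrightarrow{\ a\ }V^1\xrightarrow{\ b\ }V^2 .
\]
By (M1) and (M3), $a$ is fibrewise injective and $b$ is fibrewise surjective away from $m$.

On a neighbourhood $U$ of $m$, the complex is the direct sum of a split exact complex and a complex of trivial bundles
\begin{equation}\label{eq:min}
\Hom(E,E)\otimes\cO_U\xrightarrow{\ a_0\ }\Ext^1(E,E)\otimes\cO_U\xrightarrow{\ b_0\ }\Ext^2(E,E)\otimes\cO_U
\end{equation}
whose differentials vanish at $m$. The three ranks are $1$, $d$ and $1$.

Let $\xi\in T_mM$. Restricting $\cE$ along $\xi:\Spec k[\epsilon]\to M$ gives an extension of $E$ by $E$ with class $\kappa(\xi)$. The derivatives of $a_0$ and $b_0$ in the direction $\xi$ are the connecting maps of this extension. Up to sign, they are thus given by the Yoneda product with $\kappa(\xi)$. By (M2), the $d$ entries of $a_0$ generate the maximal ideal at $m$. By (M2) and (M3), so do the $d$ entries of $b_0$.

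\smallskip
\noindent\emph{Step 2: blowing up.}
Let $\sigma:\widetilde M\to M$ be the blow-up of $m$, and let $j:Q\hookrightarrow\widetilde M$ be the exceptional divisor, so that $Q\cong\PP^{d-1}_k$. By Step 1, over $\sigma^{-1}(U)$ the map $\sigma^*a_0$ extends to an inclusion $\cO(Q)\to\cO^d$ of a subbundle, and the image of $\sigma^*b_0$ is $\cO(-Q)$.

Let $\widetilde V^0$ be the saturation of $\sigma^*V^0$ in $\sigma^*V^1$, and let $\widetilde V^2$ be the image of $\sigma^*b$. The local description shows that $\widetilde V^0$ is a subbundle, that $\widetilde V^2$ is a vector bundle, and that
\[
\widetilde V^0/\sigma^*V^0\cong\cO_Q(Q),\qquad \sigma^*V^2/\widetilde V^2\cong\cO_Q .
\]
Hence $G=\ker(\sigma^*V^1\to\widetilde V^2)/\widetilde V^0$ is a vector bundle of rank $d-2$. In $K_0(\widetilde M)$ we have
\[
-\sigma^*W([E])=[G]+[\cO_Q(Q)]-[\cO_Q]=[G]+[\cO(Q)]+[\cO(-Q)]-2[\cO].
\]
The total Chern class of this element is $c(G)(1-Q^2)$. As $G$ has rank $d-2$, we obtain
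\[
\sigma^*\Phi([E])=-Q^2\cdot c_{d-2}(G)=j_*\big(h\cdot c_{d-2}(G|_Q)\big),
\]
where $h=-Q|_Q$ is the hyperplane class.

\smallskip
\noindent\emph{Step 3: conclusion.}
The bundle $G|_Q$ is the middle cohomology of a monad $\cO_Q(-1)\to\cO_Q^d\to\cO_Q(1)$. Thus $c(G|_Q)=(1-h^2)^{-1}$. Since $d$ is even, $c_{d-2}(G|_Q)=h^{d-2}$. Therefore $\sigma^*\Phi([E])=j_*(h^{d-1})$, which is the class of a $k$-point of $Q$. Applying $\sigma_*$ gives $\Phi([E])=[m]$.

In case (R), we can take $V^2=0$. Then $G=\sigma^*V^1/\widetilde V^0$ has rank $d-1$, and $-\sigma^*W([E])=[G]+[\cO(Q)]-[\cO]$. Now $c(G|_Q)=(1-h)^{-1}$, so $\sigma^*\Phi([E])=Q\cdot c_{d-1}(G)=j_*(h^{d-1})$. We conclude as before.
\end{proof}

We next recall the structure of $K_0$ for a smooth projective surface \cite[Ex.~15.1.5 and 15.3.6]{Ful98}. Sending a closed point to the class of its structure sheaf defines an isomorphism $\iota$ from $\CH_0(X_F)$ onto the kernel of
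\[
(\mathrm{rk},\det):K_0(X_F)\to\Z\oplus\Pic X_F ,
\]
and $c_2(\iota(y))=-y$. Suppose that $c$ is rational over $F$, and let $\cL$ be the corresponding line bundle. For $y\in\CH_0(X_F)$, the element
\[
u(y)=(r-1)[\cO]+[\cL]-\iota(y)
\]
is then the unique class in $K_0(X_F)$ with rank $r$, determinant $\cL$ and second Chern class $y$.

\begin{defn}
If $c$ is rational over $F$, we define $\Psi:\CH_0(X_F)\to\CH_0(M_F)$ by $\Psi(y)=\Phi(u(y))$.
\end{defn}

\begin{theorem}\label{thm:psi}
Let $F/k$ be a field over which $c$ is rational.
\begin{enumerate}
\item The map $\Psi$ commutes with extensions of $F$.
\item For every $m\in M(F)$, we have $\Psi(c_2(E_m))=[m]$.
\item For $n\ge1$, if $y\equiv y'\bmod n\cdot d!$, then $\Psi(y)\equiv\Psi(y')\bmod n$.
\item If $\deg y=e$, then $\deg\Psi(y)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) holds because both $u$ and $\Phi$ commute with field extensions. The uniqueness of $u(y)$ gives $u(c_2(E_m))=[E_m]$, so (2) follows from Proposition~\ref{prop:point}.

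For (3), put $N=n\cdot d!$. We have $u(y')=u(y)+Nx$ for some $x\in K_0(X_F)$. Write the total Chern class of $-W(x)$ as $1+t$, where $t$ has positive codimension, so that $t^{d+1}=0$. As $W$ is additive,
\[
c\big(-W(u(y'))\big)=c\big(-W(u(y))\big)\cdot\sum_{i=0}^d\binom Ni t^i .
\]
For $1\le i\le d$, the coefficient $\binom Ni=\frac Ni\binom{N-1}{i-1}$ is divisible by $n$. Comparing the components of codimension $d$ proves (3).

For (4), we may assume by (1) that $F$ is algebraically closed. Choose $m\in M(F)$. The class $y-c_2(E_m)$ has degree $0$. The group of such classes is divisible, because it is generated by images of Jacobians of curves. By (2) and (3), $\Psi(y)\equiv[m]\bmod n$ for every $n$. Hence $\deg\Psi(y)=1$.
\end{proof}

\section{Controlling Brauer groups over field extensions}\label{sec:brauer}

We keep the notation of Section~\ref{sec:psi}. We begin by transporting Brauer classes from $X$ to $M$.

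\begin{lemma}\label{lem:pullback}
For every $\alpha\in\Br X$, there is a class $\beta\in\Br M$ such that $\beta(m)=\alpha(c_2(E_m))$ in $\Br F$ for all fields $F/k$ and all $m\in M(F)$.
\end{lemma}

\begin{proof}
Choose $N$ with $N\alpha=0$, and lift $\alpha$ to $\tilde\alpha\in\HH^2_{\text{\'et}}(X,\mu_N)$. Let $\gamma\in\HH^4_{\text{\'et}}(X\times M,\mu_N^{\otimes2})$ be the cycle class of $c_2(\cE)$. Let $\beta$ be the image in $\Br M$ of
\[
p_{M*}(p_X^*\tilde\alpha\cup\gamma)\in\HH^2_{\text{\'et}}(M,\mu_N).
\]
The trace map of the smooth proper morphism $p_M$ commutes with base change. Since $\cE$ is flat over $M$, the restriction of $\gamma$ to $X_F\times\{m\}$ is the class of $c_2(E_m)$. Finally, for a closed point $x$ of $X_F$, the projection formula shows that the trace of $\tilde\alpha\cup[x]$ is $\Cor_{F(x)/F}\tilde\alpha(x)$. The lemma follows by linearity.
\end{proof}

For the rest of this section, $k$ is a number field. For every finite extension $L/k$, the Hochschild--Serre spectral sequence and the vanishing of $\HH^3(L,\kbar^{\times})$ give an exact sequence
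\begin{equation}\label{eq:HS}
0\to\HH^1(L,\Pic\Xbar)\to\Br X_L/\Br_0X_L\to(\Br\Xbar)^{\Gamma_L}\xrightarrow{\ \partial_L\ }\HH^2(L,\Pic\Xbar).
\end{equation}
The group $\Pic\Xbar$ is free of finite rank. The group $(\Br\Xbar)^{\Gamma_L}$ is zero in case (R), and is finite in case (K) by the theorem of Skorobogatov and Zarhin \cite{SZ08}. Hence $\Br X_L/\Br_0X_L$ is finite.

The next lemma prevents finitely many primary components of this group from growing. Control of this kind was obtained in \cite{Lia13} for the algebraic part of the Brauer group, and in \cite{BN18} for primary components of the transcendental part. The version below and its proof are those of \cite[Lemma 2.4]{Bal26}.

\begin{lemma}\label{lem:control}
Let $\cP$ be a finite set of primes. There is a finite Galois extension $K/k$ such that, for every finite extension $L/k$ linearly disjoint from $K$, restriction gives an isomorphism
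\[
(\Br X/\Br_0X)\{\cP\}\xrightarrow{\ \sim\ }(\Br X_L/\Br_0X_L)\{\cP\}.
\]
\end{lemma}

\begin{proof}
Let $B=(\Br\Xbar)^{\Gamma_k}\{\cP\}$, let $\varepsilon$ be its exponent, and put $\varepsilon'=\varepsilon\prod_{p\in\cP}p$. Choose $K$ so that $\Gamma_K$ acts trivially on $\Pic\Xbar$ and on the finite group $(\Br\Xbar)[\varepsilon']$. Enlarge $K$ so that $\partial_k(B)$ is inflated from $\HH^2(\Gal(K/k),\Pic\Xbar)$.

If $L$ is linearly disjoint from $K$, then $\Gamma_L$ surjects onto $\Gal(K/k)$. So the $\Gamma_L$-invariants of $(\Br\Xbar)[\varepsilon']$ lie in $B$, and are killed by $\varepsilon$. If the order of an element of $(\Br\Xbar)^{\Gamma_L}\{\cP\}$ did not divide $\varepsilon$, some multiple of it would have order dividing $\varepsilon'$ but not $\varepsilon$. Hence $(\Br\Xbar)^{\Gamma_L}\{\cP\}=B$.

As $\Pic\Xbar$ is torsion-free, $\HH^1(K,\Pic\Xbar)=\HH^1(KL,\Pic\Xbar)=0$. It follows that $\HH^1(k,\Pic\Xbar)$ and $\HH^1(L,\Pic\Xbar)$ are both identified with $\HH^1(\Gal(K/k),\Pic\Xbar)$. It also follows that $\HH^2(\Gal(K/k),\Pic\Xbar)$ injects into both $\HH^2(k,\Pic\Xbar)$ and $\HH^2(L,\Pic\Xbar)$. Thus $\partial_k$ and $\partial_L$ have the same kernel on $B$. We conclude by comparing the sequences \eqref{eq:HS} for $k$ and $L$.
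\end{proof}

The last lemma of this section is needed only to pass to completed Chow groups.

\begin{lemma}\label{lem:finite}
The group $\Br M/\Br_0M$ is finite.
\end{lemma}

\begin{proof}
By the analogue of \eqref{eq:HS} for $M$, it is enough to show that $\Pic\Mbar$ is free of finite rank and that $(\Br\Mbar)^{\Gamma_k}$ is finite.

In case (K) with $d=2$, the variety $M$ is a K3 surface \cite{Muk87}, and \cite{SZ08} applies. Suppose that $d>2$, and embed $\kbar$ in $\C$. By \cite[Thm 8.1]{Yos01}, $M_\C$ is simply connected and the Mukai homomorphism $v^\perp\to\HH^2(M_\C,\Z)$ is an isomorphism of Hodge structures. In particular, $\Pic\Mbar$ is free of finite rank. On transcendental classes, the Mukai homomorphism agrees up to sign with the correspondence $c_2(\cE)$. This correspondence therefore induces an injection with finite cokernel
\[
\HH^2(X_\C,\Z)/\NS X_\C\longrightarrow\HH^2(M_\C,\Z)/\NS M_\C .
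\]
Tensoring with $\Q/\Z$ gives an isogeny from $\Br\Xbar$ onto the maximal divisible subgroup of $\Br\Mbar$, which has finite index. The isogeny is $\Gamma_k$-equivariant, since $\cE$ is defined over $k$. So the finiteness of $(\Br\Xbar)^{\Gamma_k}$ implies that of $(\Br\Mbar)^{\Gamma_k}$.

In case (R), let $F=\kbar(M)$, let $\eta\in M(F)$ be the generic point, and choose $m\in M(\kbar)$. The surface $X_F$ is rational, so its 0-cycles are determined up to rational equivalence by their degrees. By Theorem~\ref{thm:psi}(2), $[\eta]=[m]$ in $\CH_0(M_F)$. Classes in $\Br\Mbar$ and in $\HH^1_{\text{\'et}}(\Mbar,\mu_n)$ can be evaluated on $\CH_0(M_F)$, and they vanish at $m$. They therefore vanish at $\eta$, and so are zero. Thus $\Br\Mbar=0$ and $\Pic\Mbar$ has no torsion. The latter forces $\Pic^0\Mbar=0$, so $\Pic\Mbar$ is free of finite rank.
\end{proof}

\section{From 0-cycles on a surface to 0-cycles on its moduli spaces}\label{sec:main}

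Throughout this section, $k$ is a number field and $V$ is a smooth, projective, geometrically integral $k$-variety.

For an abelian group $A$, put $\widehat A=\varprojlim_n A/nA$. For a finite place $v$, let $\CH_0'(V_{k_v})=\CH_0(V_{k_v})$. For an infinite place $v$, let $\CH_0'(V_{k_v})$ be the quotient of $\CH_0(V_{k_v})$ by the push-forward of $\CH_0(V_\C)$. Conjecture (E) for $V$ asserts the exactness of the complex
\[
\widehat{\CH_0(V)}\longrightarrow\prod_v\widehat{\CH_0'(V_{k_v})}\longrightarrow\Hom(\Br V,\Q/\Z).
\]
We work with the following two properties, taken from \cite{Lia13}.

\begin{defn}
We say that $V$ \emph{satisfies} (HP) if, whenever it has an adelic 0-cycle of degree $\delta$ orthogonal to $\Br V$, it has a 0-cycle of degree $\delta$.

We say that $V$ \emph{satisfies} (WA) if the following holds for every adelic 0-cycle $(z_v)$ of degree $\delta$ orthogonal to $\Br V$, every $n\geq1$ and every finite set of places $S$. There is a class $z\in\CH_0(V)$ of degree $\delta$ such that $z_{k_v}\equiv z_v\bmod n$ for all $v\in S$.

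In both properties, $\delta$ ranges over all integers.
\end{defn}

\begin{lemma}\label{lem:EWA}
Conjecture \textup{(E)} for $V$ implies \textup{(WA)}. If $\Br V/\Br_0V$ is finite, the converse holds.
\end{lemma}

\begin{proof}
The converse is \cite[Prop.~4.4]{Bal26}. For the first assertion, let $(z_v)$ and $n$ be as in (WA), and fix a closed point $P$ of $V$. By (E), there is a class $z'\in\CH_0(V)$ that agrees with $z_v$ in $\CH_0'(V_{k_v})/(2n\deg P)$ for all $v$. Taking degrees at a finite place gives $\deg z'\equiv\delta\bmod 2n\deg P$. Adding a suitable multiple of $2nP$ to $z'$ yields a class $z$ of degree $\delta$.

At the finite places, $z_{k_v}\equiv z_v\bmod n$. At an infinite place, $\CH_0'(V_{k_v})$ is killed by $2$, so $z_{k_v}-z_v$ is the push-forward of a class of degree $0$ on $V_\C$. Such a class is divisible.
\end{proof}

The next proposition is Liang's passage from 0-cycles to points over an extension \cite{Lia13}. The form that we need follows directly from Krasner's lemma.

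\begin{prop}\label{prop:liang}
Let $B\subset\Br V$ be a finite subset, and let $(z_v)$ be an adelic 0-cycle of degree $\delta$ orthogonal to $B$. Let $K/k$ be a finite Galois extension, $S$ a finite set of places and $N\geq1$ an integer. Then there exist a finite extension $L/k$ and points $x_w\in V(L_w)$, for all places $w$ of $L$, such that:
\begin{enumerate}
\item $L$ is linearly disjoint from $K$, and $[L:k]\equiv\delta\bmod N$;
\item $\sum_{w\mid v}N_{L_w/k_v}[x_w]\equiv z_v\bmod N$ for all $v\in S$;
\item $\sum_w\inv_w\beta(x_w)=0$ for all $\beta\in B$.
\end{enumerate}
\end{prop}

\begin{proof}
We may replace $N$ by a multiple that kills $B$. We may also enlarge $S$ so that it contains the infinite places and so that two conditions hold for $v\notin S$. First, $V(k_v)\neq\emptyset$. Second, the elements of $B$ vanish at all points of $V$ over finite extensions of $k_v$.

Fix a closed point $P$ of $V$. For $v\in S$, represent $z_v$ as a difference $z_v^+-z_v^-$ of effective cycles. The cycle $z_v^++(N\deg P-1)z_v^-$ is effective and congruent to $z_v$ modulo $N$, and its degree is congruent to $\delta$ modulo $N\deg P$. By adding suitable positive multiples of $NP$, we obtain effective cycles $z_v'\equiv z_v\bmod N$, for $v\in S$, that all have the same degree $\Delta>0$. We have $\Delta\equiv\delta\bmod N$.

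Write $z_v'$ as a sum of closed points $x_{v,i}$, with repetitions allowed, and put $A_v=\prod_ik_v(x_{v,i})$. This is an \'etale $k_v$-algebra of degree $\Delta$. Choose a finite place $v_0\notin S$ that splits completely in $K$, and let $A_{v_0}$ be a field extension of $k_{v_0}$ of degree $\Delta$. Each $A_v$ has the form $k_v[t]/(f_v)$ with $f_v$ monic and separable. By weak approximation and Krasner's lemma, there is a monic $f\in k[t]$ with $k_v[t]/(f)\cong A_v$ for all $v\in S\cup\{v_0\}$. As $f$ is irreducible over $k_{v_0}$, which contains $K$, it is irreducible over $K$. Thus $L=k[t]/(f)$ is a field satisfying (1).

For $v\in S$, the completions of $L$ above $v$ are the fields $k_v(x_{v,i})$. We let $x_w$ be the corresponding points, which gives (2). At the remaining places of $L$, we choose $x_w$ arbitrarily. For $\beta\in B$, we then have
\[
\sum_w\inv_w\beta(x_w)=\sum_{v\in S}\inv_v\beta(z_v')=\sum_{v\in S}\inv_v\beta(z_v)=\sum_v\inv_v\beta(z_v)=0.\qedhere
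\]
\end{proof}

We now prove the main result of the paper.

\begin{theorem}\label{thm:transfer}
Let $M$ be a fine moduli space of sheaves on a K3 or geometrically rational surface $X$ over $k$. Suppose that $X_L$ satisfies \textup{(WA)} (respectively, \textup{(HP)}) for every finite extension $L/k$. Then $M$ satisfies \textup{(WA)} (respectively, \textup{(HP)}).
\end{theorem}

\begin{proof}
Let $(z_v)$ be an adelic 0-cycle of degree $\delta$ on $M$ orthogonal to $\Br M$. Let $n\ge1$ and let $S$ be a finite set of places. For (HP), take $n=1$ and $S=\emptyset$ in what follows.

\begin{enumerate}
\item \emph{Choice of the extension.} Fix closed points $P\in M$ and $P'\in X$. Put $N=n\cdot d!$, and let $\cP$ be the set of primes dividing $N\deg P'$. Let $K$ be given by Lemma~\ref{lem:control}. Choose $\alpha_1,\dots,\alpha_t\in\Br X$ representing the elements of $(\Br X/\Br_0X)\{\cP\}$, and let $\beta_1,\dots,\beta_t\in\Br M$ be given by Lemma~\ref{lem:pullback}.

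Apply Proposition~\ref{prop:liang} to $M$, with $B=\{\beta_1,\dots,\beta_t\}$ and modulus $n\deg P$. We obtain an extension $L/k$ and points $m_w\in M(L_w)$. Let $S_L$ be the set of places of $L$ above $S$.

\item \emph{The determinant.} The class $c$ is rational over $L_w$ for every $w$, since $M(L_w)\neq\emptyset$. The map $\Br L\to\bigoplus_w\Br L_w$ is injective, so $c$ is rational over $L$. Hence $\Psi$ is defined over $L$.

\item \emph{An adelic 0-cycle on $X_L$.} Put $y_w=c_2(E_{m_w})\in\CH_0(X_{L_w})$. Then $(y_w)$ is an adelic 0-cycle of degree $e$. It defines a character
\[
\chi:\Br X_L/\Br_0X_L\to\Q/\Z,\qquad \alpha\mapsto\sum_w\inv_w\alpha(y_w).
\]
By Lemma~\ref{lem:pullback} and Proposition~\ref{prop:liang}(3), $\chi$ vanishes on the restrictions of $\alpha_1,\dots,\alpha_t$. As $L$ is linearly disjoint from $K$, these restrictions exhaust $(\Br X_L/\Br_0X_L)\{\cP\}$. The domain of $\chi$ is finite, so the order of $\chi$ is prime to $N\deg P'$.

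\item \emph{A global 0-cycle on $X_L$.} Choose an integer $a$ that is divisible by the order of $\chi$ and satisfies $a\equiv1\bmod N\deg P'$. Then $(ay_w)$ is orthogonal to all of $\Br X_L$. By hypothesis, there is a class $y'\in\CH_0(X_L)$ of degree $ae$ with $y'_{L_w}\equiv ay_w\bmod N$ for $w\in S_L$. The class
\[
y=y'-\frac{(a-1)e}{\deg P'}\,[P']_L
\]
has degree $e$, and it satisfies $y_{L_w}\equiv y_w\bmod N$ for $w\in S_L$.

\item \emph{A global 0-cycle on $M_L$.} Put $\zeta=\Psi(y)\in\CH_0(M_L)$. By Theorem~\ref{thm:psi}, $\zeta$ has degree $1$, and for $w\in S_L$ we have
\[
\zeta_{L_w}=\Psi(y_{L_w})\equiv\Psi(y_w)=[m_w]\mod n .
\]

\item \emph{Descent to $k$.} The class $N_{L/k}\zeta$ has degree $[L:k]$, which is congruent to $\delta$ modulo $n\deg P$. For $v\in S$, Proposition~\ref{prop:liang}(2) gives
\[
(N_{L/k}\zeta)_{k_v}=\sum_{w\mid v}N_{L_w/k_v}\zeta_{L_w}\equiv\sum_{w\mid v}N_{L_w/k_v}[m_w]\equiv z_v\mod n.
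\]
Therefore
\[
z=N_{L/k}\zeta+\frac{\delta-[L:k]}{\deg P}\,[P]
\]
has degree $\delta$ and satisfies $z_{k_v}\equiv z_v\bmod n$ for all $v\in S$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:EWA}, each $X_L$ satisfies (WA). By Theorem~\ref{thm:transfer}, so does $M$. Lemmas~\ref{lem:finite} and~\ref{lem:EWA} then give (E) for $M$.
\end{proof}

Corollary~\ref{cor:K3} is a consequence of the following more precise statement.

\begin{cor}\label{cor:precise}
Let $M$ be a fine moduli space of sheaves on a K3 surface $X$ over $k$. Suppose that, for every finite extension $L/k$, the Brauer--Manin obstruction is the only obstruction to weak approximation (respectively, to the Hasse principle) for rational points on $X_L$. Then $M$ satisfies Conjecture \textup{(E)} (respectively, \textup{(HP)}).
\end{cor}

\begin{proof}
Ieronymou \cite{Ier21} proves that a K3 surface satisfying this hypothesis has property (WA) (respectively, (HP)). Apply his theorem to each $X_L$, and then apply Theorem~\ref{thm:transfer}. In the first case, conclude by Lemmas~\ref{lem:finite} and~\ref{lem:EWA}.
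\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conic}]
Conjecture (E) holds for conic bundle surfaces over $\PP^1$ over any number field; see \cite{Sal88} and, for this formulation, \cite{Wit12} or \cite{HW16}. So it holds for every $X_L$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Transferring the index from a surface to its moduli spaces}\label{sec:index}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
(1) Let $x$ be a closed point of $X$ with residue field $F$. Then $X_F$ has a rational point $x'$, so $c$ is rational over $F$. By Theorem~\ref{thm:psi}(4), the class $\Psi(e[x'])\in\CH_0(M_F)$ has degree $1$. Its push-forward to $M$ has degree $[F:k]$. As $x$ is arbitrary, $\ind M$ divides $\ind X$. On a K3 surface, $c_2(T_X)$ is a 0-cycle of degree $24$.

(2) If $c\in\Pic X$ and $y\in\CH_0(X)$ has degree $e$, then $\Psi(y)$ has degree $1$. Conversely, let $z=\sum n_im_i$ be a 0-cycle of degree $1$ on $M$, and put $F_i=k(m_i)$. The class $\partial(c)$ vanishes over each $F_i$, so it is killed by $\sum n_i[F_i:k]=1$. Thus $c\in\Pic X$. Moreover,
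\begin{equation}\label{eq:c2}
y(z)=\sum n_iN_{F_i/k}\,c_2(E_{m_i})
\end{equation}
is a 0-cycle class of degree $e$ on $X$.
\end{proof}

In Example~\ref{ex}, $e$ is odd and $\ind X$ divides $2$. So $M$ and $X$ have the same index, over any ground field of characteristic $0$.

Finally, for the existence of a 0-cycle of degree $1$, no hypothesis over extensions of $k$ is needed.

\begin{cor}
Let $M$ be a fine moduli space of sheaves on a K3 or geometrically rational surface $X$ over a number field $k$. Suppose that the Brauer--Manin obstruction is the only obstruction to the existence of a 0-cycle of degree $e$ on $X$. Then it is the only obstruction to the existence of a 0-cycle of degree $1$ on $M$.
\end{cor}

\begin{proof}
Let $(z_v)$ be an adelic 0-cycle of degree $1$ on $M$ orthogonal to $\Br M$, and choose a cycle representing each $z_v$. By Theorem~\ref{thm:index}(2), $c$ is rational over every $k_v$, and hence over $k$. Formula \eqref{eq:c2} defines an adelic 0-cycle $(y(z_v))$ of degree $e$ on $X$. If $\alpha$ and $\beta$ are as in Lemma~\ref{lem:pullback}, then $\alpha(y(z_v))=\beta(z_v)$ for all $v$. So $(y(z_v))$ is orthogonal to $\Br X$, and $X$ has a 0-cycle of degree $e$ by hypothesis. Theorem~\ref{thm:index}(2) completes the proof.
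\end{proof}

\begin{thebibliography}{CTSk21}

\bibitem[Add16]{Add16} N. Addington, \emph{On two rationality conjectures for cubic fourfolds}, Math. Res. Lett. \textbf{23} (2016).

\bibitem[Bal26]{Bal26} F. Balestrieri, \emph{Transferring Conjecture (E) to symmetric powers and Weil restrictions}, arXiv:2612.43449.

\bibitem[BN18]{BN18} F. Balestrieri and R. Newton, \emph{Arithmetic of rational points and zero-cycles on Kummer varieties}, arXiv preprint (2018).

\bibitem[Bea95]{Bea95} A. Beauville, \emph{Sur la cohomologie de certains espaces de modules de fibr\'es vectoriels}, in Geometry and analysis (Bombay, 1992), Tata Inst. Fund. Res., 1995.

\bibitem[CT95]{CT95} J.-L. Colliot-Th\'el\`ene, \emph{L'arithm\'etique du groupe de Chow des z\'ero-cycles}, J. Th\'eor. Nombres Bordeaux \textbf{7} (1995).

\bibitem[CTS81]{CTS81} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{On the Chow groups of certain rational surfaces: a sequel to a paper of S. Bloch}, Duke Math. J. \textbf{48} (1981).

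\bibitem[CTSk21]{CTSk21} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[ES93]{ES93} G. Ellingsrud and S. A. Str\o mme, \emph{Towards the Chow ring of the Hilbert scheme of $\PP^2$}, J. reine angew. Math. \textbf{441} (1993).

\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[HW16]{HW16} Y. Harpaz and O. Wittenberg, \emph{On the fibration method for zero-cycles and rational points}, Ann. of Math. \textbf{183} (2016).

\bibitem[HT17]{HT17} B. Hassett and Yu. Tschinkel, \emph{Rational points on K3 surfaces and derived equivalence}, in Brauer groups and obstruction problems, Progr. Math. \textbf{320}, Birkh\"auser, 2017.

\bibitem[HL10]{HL10} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Ier21]{Ier21} E. Ieronymou, \emph{The Brauer--Manin obstruction for zero-cycles on K3 surfaces}, Int. Math. Res. Not. (2021).

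\bibitem[KS86]{KS86} K. Kato and S. Saito, \emph{Global class field theory of arithmetic schemes}, Contemp. Math. \textbf{55} (1986).

\bibitem[Lia13]{Lia13} Y. Liang, \emph{Arithmetic of 0-cycles on varieties defined over number fields}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).

\bibitem[LLZ26]{LLZ26} Y. Liang, X. Liu and H. Zhang, \emph{Unramified Brauer groups of symmetric products and the Brauer--Manin obstructions}, arXiv:2601.06872.

\bibitem[MZ20]{MZ20} A. Marian and X. Zhao, \emph{On the group of zero-cycles of holomorphic symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020).

\bibitem[Mar02]{Mar02} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. reine angew. Math. \textbf{544} (2002).

\bibitem[Muk87]{Muk87} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987.

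\bibitem[Sal88]{Sal88} P. Salberger, \emph{Zero-cycles on rational surfaces over number fields}, Invent. Math. \textbf{91} (1988).

\bibitem[Sko09]{Sko09} A. N. Skorobogatov, \emph{Diagonal quartic surfaces}, Oberwolfach Report 33/2009.

\bibitem[SZ08]{SZ08} A. N. Skorobogatov and Yu. G. Zarhin, \emph{A finiteness theorem for the Brauer group of abelian varieties and K3 surfaces}, J. Algebraic Geom. \textbf{17} (2008).

\bibitem[Wit12]{Wit12} O. Wittenberg, \emph{Z\'ero-cycles sur les fibrations au-dessus d'une courbe de genre quelconque}, Duke Math. J. \textbf{161} (2012).

\bibitem[Yos01]{Yos01} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. \textbf{321} (2001).

\end{thebibliography}

\end{document}
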